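\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\title{Optimal Partitions with Infinitely Many Triple Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that an optimal spectral partition of a smooth
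three-dimensional domain can have infinite topology.
For every $k\geq3$, we construct a bounded domain in $\mathbb R^3$ with
$C^\infty$ boundary on which the sum of the first Dirichlet eigenvalues
has a unique minimizing $k$-partition.
The singular set of this partition has infinitely many components, and
one of its cells has infinite first Betti number.
The same partition is the unique minimizer of the largest eigenvalue.
Hence the finiteness theorem of Helffer, Hoffmann-Ostenhof and Terracini
for planar minimal partitions fails in dimension three, even for the
Euclidean Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

The optimal partition problem asks for $k$ disjoint subsets of a domain
whose first Dirichlet eigenvalues have the least sum, or the least
maximum.
It describes the segregation limit of strongly competing systems
\cite{CTV,CaffarelliLinJAMS}.
It is also related to the equality case in Courant's nodal theorem
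\cite{HHT} and to harmonic maps into trees \cite{GromovSchoen}.
Minimizers exist and their eigenfunctions are locally Lipschitz; see
\cite{BBH,CTV,CaffarelliLin}.

Let $\Omega\subset\R^n$ be a bounded domain.
A \emph{$k$-partition} of $\Omega$ is a tuple
$u=(u_1,\dots,u_k)\in H^1_0(\Omega)^k$ with
\[
 u_i\geq0,\qquad \|u_i\|_{L^2}=1,\qquad u_iu_j=0\quad(i\neq j).
\]
We call $u$ \emph{optimal} if it minimizes $\sum_i\int|\nabla u_i|^2$.
Its \emph{cells} are then the open sets $\Omega_i=\{u_i>0\}$, and its
\emph{interface} is $\Gamma=\Omega\setminus\bigcup_i\Omega_i$.
A point of $\Gamma$ is regular if $\Gamma$ is nearby a
$C^1$ hypersurface separating two cells.
We write $\Sing(u)$ for the set of the remaining points of $\Gamma$.

In the plane, the structure of the interface is completely understood.
Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT} proved that, for a
partition of a smooth planar domain minimizing the largest eigenvalue,
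$\overline\Gamma$ is a finite union of arcs.
In particular, singular points accumulate neither in the interior nor at
the boundary.
See \cite{CTV,CaffarelliLin} for the sum of the eigenvalues.

In higher dimensions, $\Sing(u)$ has dimension at most $n-2$
\cite{CaffarelliLin,CaffarelliLinJAMS,TavaresTerracini}.
Alper \cite{Alper} showed that it is rectifiable with locally finite
measure.
Ognibene and Velichkov described the interface near triple junctions
\cite{OVtriple} and near the points of lowest frequency on
$\partial\Omega$ \cite{OVboundary}.
These results parallel parts of Taylor's theory of soap films
\cite{Taylor}; see also \cite{HHT3} for minimal partitions in dimension
three.
They leave open whether an optimal partition of a smooth domain in
$\R^3$ consists of finitely many faces, edges and vertices.

Our main theorem gives a negative answer.

\begin{theorem}\label{thm:main}
For every $k\geq3$, there is a bounded connected domain
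$\Omega\subset\R^3$ with $C^\infty$ boundary which has exactly one optimal
$k$-partition $u$, up to the order of the cells.
The cells are connected and have the same first eigenvalue.
Moreover:
\begin{enumerate}
 \item $\Sing(u)$ has infinitely many connected components which meet
 $\partial\Omega_1\cap\partial\Omega_2\cap\partial\Omega_3$;
 \item $\Omega\cap\partial\Omega_1\cap\partial\Omega_2$ has infinitely
 many connected components;
 \item $H_1(\Omega_3;\R)$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

Let $\lambda$ be the common eigenvalue.
A partition $v$ with $\max_i\int|\nabla v_i|^2\leq\lambda$ satisfies
$\sum_i\int|\nabla v_i|^2\leq k\lambda$, so it is optimal.
We therefore obtain the following corollary.

\begin{corollary}
The partition in Theorem~\ref{thm:main} is also the unique minimizer of
$\max_i\int|\nabla v_i|^2$.
Thus the finiteness theorem of \cite{HHT} does not hold for smooth
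domains in $\R^3$, for any $k\geq3$.
\end{corollary}

The components that we construct converge to a point of $\partial\Omega$.
We do not decide whether components can accumulate at an interior point.

The closest earlier examples use variable coefficients.
Solutions of smooth elliptic equations can have complicated critical sets
\cite{HHHN,BLS}.
Chen and He \cite{ChenHe} constructed a smooth metric on $\R^3$ and a
$\mathbb Z/2$-harmonic 1-form with infinitely many branch circles, by
inserting local models at rapidly decreasing scales.
De Lellis, De Philippis and Hirsch \cite{DDH} constructed a smooth metric
with an area-minimizing surface whose topology accumulates at the
boundary.
Our construction also runs through a sequence of scales.
Here, however, the equation is fixed, and the solution has to be the
global minimizer of a nonconvex problem.

The domain consists of $k$ balls and a small junction, joined by thin
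tubes.
A reflection exchanges $\Omega_1$ and $\Omega_2$, and their common
boundary is the contact set of a thin obstacle problem.
We create one new piece of the contact set at each scale by prescribing
small boundary values.
We then cut the domain along the zero set of the solution.
Global minimality follows from a convexity inequality.

\section{Preliminaries on optimal partitions}\label{sec:prelim}

In this section, we prove a criterion for a partition to be the unique
optimal one.
We then prepare the boundary data used at each scale.
Throughout the paper,
\[
 L=-\Delta-1,\qquad Q(f,h)=\int(\nabla f\cdot\nabla h-fh),
 \qquad Q(f)=Q(f,f).
\]

\subsection{A comparison inequality}

A tuple $v\in H^1_0(\Omega)^k$ is \emph{segregated} if $v_i\geq0$ and
$v_iv_j=0$ for $i\ne j$.
We put $\hat v_i=v_i-\sum_{j\neq i}v_j$.
The following conditions are the extremality conditions of \cite{CTV}.

\begin{definition}
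A segregated tuple $u$, continuous on $\overline\Omega$ and zero on
$\partial\Omega$, is \emph{extremal} if, for every $i$,
\[
 Lu_i=0\ \text{ in }\{u_i>0\},\qquad L\hat u_i\geq0\ \text{ in }\Omega.
\]
\end{definition}

Testing the first equation with $(u_i-\delta)^+$ and letting
$\delta\to0$ gives $Q(u_i)=0$.
The same holds for the restriction of $u_i$ to a component of
$\{u_i>0\}$.
The next lemma is a form of the convexity of the energy of tree-valued
maps \cite{GromovSchoen}.

\begin{lemma}\label{lem:comparison}
Let $u$ be extremal, let $v$ be segregated, and put
$d=\sum_i|u_i-v_i|$.
Then $Q(d)\leq\sum_iQ(v_i)$.
\end{lemma}

\begin{proof}
On $\{u_i>0\}$, we have $d=|u_i-\hat v_i|$.
On $\{u=0\}$, we have $d=\sum_jv_j$.
Expanding the squares on these sets gives
\[
 Q(d)=\sum_iQ(u_i)+\sum_iQ(v_i)-2\sum_iQ(u_i,\hat v_i).
\]
The first sum is zero.
The last sum equals $\sum_jQ(\hat u_j,v_j)$, which is nonnegative.
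\end{proof}

\subsection{A criterion for global minimality}

Let $B_1,\dots,B_k\subset\R^3$ be balls of radius $\pi$.
Let $J$ be a smooth domain of diameter less than one.
Assume that these sets have disjoint closures, and let $O$ be their
union.
Let $\phi_i$ equal $\sin r_i/r_i$ on $B_i$ and zero elsewhere, where
$r_i$ is the distance to the center of $B_i$.
Put $M_0=\int\phi_i^2$.
Then $Q\geq0$ on $H^1_0(O)$, with equality exactly on the span of
$\phi_1,\dots,\phi_k$.

\begin{proposition}\label{prop:criterion}
Let $\Omega^\ell$ be uniformly bounded domains with
$|\Omega^\ell\setminus O|\to0$.
Let $u^\ell$ be extremal tuples on $\Omega^\ell$ with
$\|u^\ell_1\|_{L^2}=\dots=\|u^\ell_k\|_{L^2}$.
Suppose that $u_i^\ell\to\phi_i$ in $L^2(\R^3)$ and locally uniformly in
$B_i$.
Then, for large $\ell$, the normalization of $u^\ell$ is the only optimal
$k$-partition of $\Omega^\ell$, up to order.
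\end{proposition}

\begin{proof}
We write $\|\cdot\|$ for the $L^2$ norm and suppress $\ell$.
Suppose that the conclusion fails along a subsequence.
Then there are segregated tuples $v$, which are not reorderings of $u$,
with $\|v_i\|=\|u_i\|$ and $\sum_iQ(v_i)\leq0$.

After passing to a subsequence, $v$ converges weakly in $H^1$ and
strongly in $L^2$.
The limit vanishes outside $O$, so it lies in $H^1_0(O)^k$.
By lower semicontinuity, its components belong to the span of the
$\phi_j$.
They are segregated and have squared norm $M_0$.
After reordering, we therefore have $v_i\to\phi_i$.
Thus $d=\sum_i|u_i-v_i|$ satisfies $0<\|d\|\to0$.

By Lemma~\ref{lem:comparison}, $Q(d)\leq0$.
The same compactness argument gives $d/\|d\|\to\sum_ic_i\phi_i$ in $L^2$,
with $c_i>0$ for some $i$.
Fix such an $i$ and put $e=u_i-\hat v_i$.
On $\Omega_i=\{u_i>0\}$, we have $|e|=d$ and $|\nabla e|=|\nabla d|$.
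Hence a subsequence of $e/\|d\|$ converges weakly in
$H^1_{\mathrm{loc}}(B_i)$ to a function with absolute value $c_i\phi_i$.
Since $B_i$ is connected, this limit is $c_i\phi_i$ or $-c_i\phi_i$.
The $L^2$ norm of $u_i$ outside a large compact subset of $B_i$ is
uniformly small, so
\begin{equation}\label{eq:first-order}
 \frac1{\|d\|}\int_{\Omega_i}u_ie\longrightarrow\pm c_iM_0\neq0.
\end{equation}
On the other hand, $\|u_i\|=\|v_i\|$ gives
\[
 2\int_{\Omega_i}u_ie
 =\int_{\Omega_i}e^2+\int_{\Omega\setminus\Omega_i}v_i^2
  -\int_{\Omega_i}\sum_{j\neq i}v_j^2 .
\]
Each of the three integrals on the right is at most $\|d\|^2$.
This contradicts \eqref{eq:first-order}.
\end{proof}

\subsection{Boundary data on a half-space}

Write $X=(x,y,t)$ and $\zeta=(x,y)$.
We call a function or a set \emph{symmetric} if it is invariant under
$x\mapsto-x$ and $y\mapsto-y$.
Let $A^+$ be the set of $\zeta\ne0$ whose angle with the $y$-axis lies in
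$[\pi/12,\pi/6]$.
Let $A^-$ be its image under the exchange of $x$ and $y$.
Thus $\pm(y^2-x^2)\geq|\zeta|^2/2$ on $A^\pm$, and both sets avoid
$\{x=0\}$.

A function $\gamma\in C^\infty_c(\R^2)$ is \emph{admissible} if it is
symmetric, supported in the interior of $A^+\cup A^-$, and satisfies
$\pm\gamma\leq0$ on $A^\pm$.
The sign condition will make the boundary move into the domain.
Let $P\gamma$ be the bounded harmonic extension of $\gamma$ to
$\{t\geq0\}$.

\begin{lemma}\label{lem:data}
Let $R(s)$ be a linear combination of the functions $(1+s)^{-3/2-j}$,
$j\geq0$.
Let $m\geq0$ and $\eta>0$.
There are $\gamma,\gamma_0,\dots,\gamma_m$, supported in
$\{1/2<|\zeta|<2\}$, with the following properties.
\begin{enumerate}
 \item The function $\gamma^a=\gamma+\sum_ja_j\gamma_j$ is admissible for
 small $a\in\R^{m+1}$, and $\partial_t^{2i+1}P\gamma_j(0)=\delta_{ij}$
 for $0\le i,j\leq m$.
 \item $P\gamma(0,0,t)=t\widetilde R(t^2)$, where
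 $\widetilde R-R=O(s^{m+2})$ at $s=0$ and
 \[
  |\partial_s^i(\widetilde R-R)|\leq\eta(1+s)^{-3/2},
  \qquad s\geq0,\quad i\leq m+2.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $4\pi\kappa(|\zeta|^2)$ be the angular integral of $\gamma$.
The Poisson formula gives
\[
 P\gamma(0,0,t)=tR_\kappa(t^2),\qquad
 R_\kappa(s)=\int\kappa(\xi)(s+\xi)^{-3/2}\,d\xi .
\]
The given function $R$ has this form with $\kappa$ a distribution
supported at $\xi=1$.
Mollifying it gives $\kappa\in C_c^\infty(1/2,2)$ satisfying the estimate
in (ii) with an arbitrarily small constant.

The Taylor coefficients of $R_\kappa$ at zero are nonzero multiples of the
moments $\int\kappa\,\xi^{-3/2-j}\,d\xi$.
These moments are linearly independent on $C_c^\infty(1/2,2)$.
A small correction of $\kappa$ therefore gives
$R_\kappa-R=O(s^{m+2})$.
For the same reason, there are $\kappa_j\in C^\infty_c(1/2,2)$ with
$\partial_t^{2i+1}\bigl(tR_{\kappa_j}(t^2)\bigr)(0)=\delta_{ij}$.

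Choose smooth symmetric angular functions $\alpha^\pm\geq0$, supported in
the interior of $A^\pm$, with integral $4\pi$.
Choose $\chi\in C_c^\infty(1/4,4)$ with $\chi\geq0$ and
$\chi>\sup|\kappa|$ on $[1/2,2]$.
Then
\[
 \gamma=(\kappa+\chi)(|\zeta|^2)\,\alpha^--\chi(|\zeta|^2)\,\alpha^+,
 \qquad \gamma_j=\kappa_j(|\zeta|^2)\,\alpha^-
\]
have the required properties.
\end{proof}

\section{A background solution with a degenerate boundary point}
\label{sec:background}

This section produces the starting point of the induction.
We first fix a reference domain $D$ and a solution of $Lw=0$ which
resembles $t(y^2-x^2)$ near a boundary point.
We then set up a thin obstacle problem in $D$.
Finally, we adjust the vanishing order of $w$ and the masses of its
phases.

\subsection{The reference domain}

Let $J\subset\{0<t<h\}$ be a smooth convex domain of revolution about the
$t$-axis, of diameter less than one.
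We require that $\partial J$ contain the two disks
$\{|\zeta|\leq r_*,\ t=0\}$ and $\{|\zeta|\leq r_*,\ t=h\}$.
The four points of $\partial J\cap\{t=h/2,\ xy=0\}$ are the
\emph{ports}.
Put
\[
 \Pi=\{x=0\},\qquad S=\{x=0,\ |y|\leq r_*/2,\ 0\leq t\leq h\}.
\]

Place $B_1$ in $\{x>0\}$ with its center on $\{y=0\}$, and let $B_2$ be
its mirror image.
Place $B_3,\dots,B_k$ in this order along the $t$-axis above $J$.
Set $\sigma_1=\sigma_2=-1$ and $\sigma_i=(-1)^{i+1}$ for $i\geq3$.

Join the two ports on $\{y=0\}$ to $B_1$ and $B_2$ by tubes of radius
$\eps_1$.
Join the two ports on $\Pi$ to the lower hemisphere of $B_3$ by tubes of
radius $\eps_2$.
For $3\le i<k$, join $B_i$ to $B_{i+1}$ by a tube of radius $\eps_2$ about
the $t$-axis.
The axes of the tubes are fixed disjoint arcs meeting the boundaries
orthogonally.
Their endpoints on the balls are the \emph{mouths}.

We also enlarge each ball to $B_i'=\{r_i<\pi+b_i\}$.
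Here $b_i\geq0$ is a small nonzero smooth function of the direction.
Its support lies in the interior of a closed set $\Theta_i$ of directions
which avoids $\Pi$, the mouths and the horizontal equator.
We take $b_i$ so small that
$\lambda_1(B_i')<1<\lambda_2(B_i')$ and $\pi+b_i<4$.

Let $D=D_\eps$ be the union of $J$, the sets $B_i'$ and the tubes.
We smooth the corners at the scale of the tubes, so that $D_\eps$ depends
smoothly on $\eps=(\eps_1,\eps_2)$.
All choices are made symmetrically.

As $\eps\to0$, weak limits of functions in $H^1_0(D_\eps)$ lie in
$H^1_0(O')$, where $O'=J\cup\bigcup_iB_i'$.
Hence the Dirichlet eigenvalues and spectral subspaces of $D_\eps$
converge to those of $O'$.
For small $\eps$, the operator $L$ has exactly $k$ negative eigenvalues
and a uniformly bounded inverse
\[
 G:H^{-1}(D)\longrightarrow H^1_0(D).
\]

We use smooth symmetric boundary data $g$ which vanish near $\Pi$ and the
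tubes.
Let $\cP g$ be the solution of $Lw=0$ in $D$ with boundary values $g$.
For fixed $g$, it converges to the corresponding solution on $O'$ as
$\eps\to0$.
The convergence holds in $L^2$, and smoothly up to the boundary away from
the ports and mouths.

Let $\Phi$ equal $\sigma_i\sin r_i/r_i$ on $B_i'$ and zero elsewhere.
Let $g_i$ be its boundary values on $\partial B_i'$, extended by zero.
Put $g^0=\sum_ig_i$.
Then $\cP g^0\to\Phi$.
For $i\geq3$, we have $\cP g_i\to\Phi\,1_{B_i'}$.

\subsection{The limit in the junction}

\begin{lemma}\label{lem:junction}
There are a sequence $\eps\to0$ and positive numbers $\tau\to0$ such that
$\tau^{-1}\cP g^0\to F$ smoothly on compact subsets of $\overline J$ minus
the ports.
For $i\geq3$, the functions $\tau^{-1}\cP g_i$ are bounded with all
derivatives on these sets.
Moreover,
\[
 F=(y^2-x^2)E,
\]
where $E>0$ in $J$, and $E$ vanishes to exactly first order on
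$\partial J$ away from the ports.
Near the origin, $E=t\,(1+O(|X|^2))$.
\end{lemma}

\begin{proof}
A \emph{cap} is the intersection of some $B_i$ with a fixed small ball
about a mouth.
Let $V_\eps$ be the union of $J$, the four tubes at the ports, and the
four caps at their ends.
For small $\eps$, we have $\lambda_1(V_\eps)>2$.
Thus $L$ satisfies the maximum principle on $V_\eps$.

On the inner boundaries of the four caps, $\cP g^0\to\Phi$ in $C^1$.
Hence $\cP g^0$ is positive on the two in $B_3$ and negative on the other
two.
Splitting these boundary values gives
\[
 \cP g^0=F^+-F^-\quad\text{in }V_\eps,\qquad LF^\pm=0,\quad F^\pm>0.
\]
The maximum principle also gives $|\cP g_i|\leq C(F^++F^-)$ for $i\geq 3$.

Let $X_0=(0,0,h/2)$.
If $\eps_1$ is small and fixed and $\eps_2\to0$, then $F^+(X_0)\to0$.
At the same time $F^-(X_0)$ stays bounded below, by comparison on a fixed
subdomain.
The roles are reversed if $\eps_2$ is fixed and $\eps_1\to0$.
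By continuity, there are arbitrarily small $\eps$ with
$F^+(X_0)=F^-(X_0)$.
Denote this common value by $\tau$.
It tends to zero with $\eps$.

By the Harnack inequality and the Carleson estimate \cite{CFMS}, a
subsequence of $F^\pm/\tau$ converges smoothly away from the ports.
The limits $H^\pm$ are positive symmetric solutions in $J$ which vanish on
the rest of $\partial J$.
They are therefore combinations of the Poisson kernels of $L$ at the four
ports.
The function $F^+$ has zero boundary values on the caps in $B_1$ and
$B_2$.
By the maximum principle, it is bounded near the corresponding ports by
its values on fixed half-spheres in $J$.
Hence $H^+$ has no pole at these ports.
Similarly, $H^-$ has no pole on $\Pi$.
Since $H^+(X_0)=H^-(X_0)$, the exchange of $x$ and $y$ takes $H^+$ to
$H^-$.

Thus $F=H^+-H^-$ is odd in $p=(y+x)/\sqrt2$ and in $q=(y-x)/\sqrt2$.
On $J\cap\{y>|x|\}$, it is bounded below and unbounded above.
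It vanishes on the boundary of this set except at one port.
Hence it is positive there.

The quotient $E=F/(2pq)$ is smooth and even in $p$ and $q$.
It satisfies
\[
 E_{pp}+\frac2pE_p+E_{qq}+\frac2qE_q+E_{tt}+E=0.
\]
This is the equation $\Delta E+E=0$ on a smooth domain in
$\R^3\times\R^3\times\R$, for a function which is radial in the first two
factors.
The strong maximum principle and the Hopf lemma give the assertions about
$E$.
The expansion at the origin follows by odd reflection in $t$, after
multiplying $\tau$ by a constant.
\end{proof}

From now on, $\eps$ belongs to this sequence.
The function $F$ vanishes on the $t$-axis.
The next lemma provides a perturbation which is positive there.

\begin{lemma}\label{lem:axis}
There are $\gamma^*,\gamma_0^*,\gamma_1^*$, supported arbitrarily close to
the origin, such that $\gamma^*+a_0\gamma_0^*+a_1\gamma_1^*$ is admissible
for small $a$ and the following holds.
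Let $f_a$ solve $Lf_a=0$ in $J$ with these boundary values.
Then the affine map $a\mapsto(\partial_tf_a(0),\partial_t^3f_a(0))$ is
invertible, and
\[
 f_0(0,0,t)=t^5(h-t)e(t)
\]
with $e$ smooth and positive on $[0,h]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:data} with $m=1$, $R=s^2(1+s)^{-7/2}$ and small
$\eta$.
Then $P\gamma(0,0,t)$ is positive for $t>0$ and vanishes to order exactly
five at zero.
Its behavior at infinity gives $\int\gamma>0$.

Let $f$ solve $Lf=0$ in $J$ with boundary values $\gamma^a(\zeta/\rho)$.
As $\rho\to0$, the functions $f(\rho X)$ converge smoothly on compact sets
to $P\gamma^a$.
We can therefore choose $a=a(\rho)\to0$ such that
$\partial_tf(0)=\partial_t^3f(0)=0$.
For fixed $\Lambda$ and small $\rho$, the function $f(0,0,t)/t^5$ is then
positive on $[0,\Lambda\rho]$.

Let $\mathcal K(X,\zeta)$ be the Poisson kernel of $L$ in $J$.
Let $X=(0,0,t)$ with $t\geq\Lambda\rho$.
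The Green function with pole $X$ is a positive solution on a half-ball of
radius $ct$ about the origin.
The boundary Harnack and Schauder estimates give
\[
 \mathcal K(X,\zeta)=\mathcal K(X,0)\bigl(1+O(1/\Lambda)\bigr),
 \qquad|\zeta|\leq2\rho.
\]
For large $\Lambda$, it follows that $f(X)\geq c\rho^2\mathcal K(X,0)$.
By the Hopf lemma, this lower bound vanishes to first order at $t=h$.
Take $\gamma^*=\gamma^{a(\rho)}(\cdot/\rho)$ and
$\gamma_j^*=\gamma_j(\cdot/\rho)$.
\end{proof}

\subsection{The thin obstacle problem}

Let $S'$ be either $S$ or $S\setminus\{|X|<r\}$ for a small $r>0$.
Let $\mathcal M(S')$ be the cone of nonnegative measures in $H^{-1}(D)$
supported in $S'$.
We always use quasi-continuous representatives of $H^1$ functions.

\begin{lemma}\label{lem:obstacle}
For small $\eps$ and each $g$, there is a unique
$\mu\in\mathcal M(S')$ such that
\[
 w=w[g,S']:=\cP g+G\mu
\]
satisfies $\langle\mu,w\rangle=0$ and $\langle\nu,w\rangle\geq0$ for all
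$\nu\in\mathcal M(S')$.
The function $w$ is symmetric, and $w=0$ holds $\mu$-almost everywhere.
Let $(w',\mu')$ correspond to $g'$, and put $z=w'-w$.
Then:
\begin{enumerate}
 \item $\|\mu'-\mu\|_{H^{-1}}\leq2\|\nabla f\|_{L^2}$ for every
 $f\in H^1_0(D)$ which equals $\cP(g'-g)$ near $S$;
 \item $L|z|\leq0$ in $D$, and
 $\sup_D|z|\leq\sup|g'-g|+C\|z\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_j$ be orthonormal Dirichlet eigenfunctions of $D$, with
eigenvalues $\lambda_j$.
Then
\[
 \langle\mu,G\mu\rangle=\sum_j\frac{\langle\mu,\psi_j\rangle^2}{\lambda_j-1},
 \qquad
 \|\mu\|_{H^{-1}}^2=\sum_j\frac{\langle\mu,\psi_j\rangle^2}{\lambda_j}.
\]
Fix a cutoff $\chi$ on $\overline J$ which equals one near $S$ and
vanishes near the ports.
For $j\leq k$, we have $\psi_j\to0$ in $L^2(J)$ as $\eps\to0$.
The Caccioppoli inequality gives $\chi\psi_j\to0$ in $H^1$.
Thus
$\langle\mu,G\mu\rangle\geq\frac12\|\mu\|^2_{H^{-1}}$ for every
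$\mu\in H^{-1}(D)$ supported in $S$.

The functional
$\frac12\langle\mu,G\mu\rangle+\langle\mu,\cP g\rangle$ therefore has a
unique minimizer on $\mathcal M(S')$.
The stated conditions are its optimality conditions.
Taking for $\nu$ the restrictions of $\mu$ to Borel sets gives $w=0$
$\mu$-almost everywhere.
Symmetry follows from uniqueness.
The two sets of conditions give $\langle\mu'-\mu,z\rangle\leq0$, which
implies (i).

We have $z=-w\leq0$ almost everywhere for $\mu'$.
Test $Lz=\mu'-\mu$ with $\psi\min\{nz^+,1\}$, where
$0\leq\psi\in C_c^\infty(D)$, and let $n\to\infty$.
This gives $Lz^+\leq0$.
Similarly $Lz^-\leq0$.
Hence $|z|\leq\sup|g'-g|+(-\Delta)^{-1}|z|$.
Since $(-\Delta)^{-1}$ maps $L^2(D)$ to $L^\infty(D)$, this proves (ii).
\end{proof}

On the relative interior of $S'$, the function $w$ solves the thin
obstacle problem with zero obstacle and bounded right side.
It is therefore continuous near these points and nonnegative on $S'$;
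see \cite{Caffarelli,PSU}.

\subsection{Configurations}\label{subsec:configurations}

We now introduce the regions in which the boundary will be moved.
Fix $r_0>0$ so small that
\[
 U_0^\pm=\{\zeta\in A^\pm,\ |\zeta|\leq r_0,\ 0\leq t\leq|\zeta|\}
\]
lies in $\overline J$ and $\pm\partial_tF\geq|\zeta|^2/3$ there.
Define
\[
 [z]_j=\sum_{i\leq j}\ \sup_{U_0^+\cup U_0^-}|X|^{i-3}|\nabla^iz| .
\]
Let $U_i$ be the part of $\overline{B_i'}\cap\{r_i\geq3\}$ with direction
in $\Theta_i$.
Put $U^\pm=U_0^\pm\cup\bigcup_{\sigma_i=\pm1}U_i$.
Let $Y$ be $\bigcup_i\overline{B_i'}$ with the caps at all mouths removed.
We take the caps disjoint from the sets $U_i$ and from the equatorial
disks below.

The horizontal equatorial disks $\Delta_3,\dots,\Delta_k$ of
$B_3,\dots,B_k$ cut $D$ into pieces $W_3,\dots,W_{k+1}$.
Here $W_3\supset J$, and $\Delta_i$ separates $W_i$ from $W_{i+1}$.
Set
\[
 R_1=W_3\cap\{x>0\},\quad R_2=W_3\cap\{x<0\},\quad
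 R_i=W_i\cup\Delta_i\cup W_{i+1}\quad(i\geq3).
\]
Put $\Pi_0=\Pi\cap(W_3\cup\Delta_3)$.
The $i$-th phase of a function $w$ on $D$ is
\begin{equation}\label{eq:phases}
 u_i(w)=(\sigma_iw)^+\,1_{R_i\setminus U^{-\sigma_i}}.
\end{equation}
For $3\leq i\leq k$, define
$N_i(w)=\|u_i(w)\|_{L^2}^2-\|u_1(w)\|_{L^2}^2$.
These are $C^1$ functionals on $L^2(D)$, with uniformly Lipschitz
differentials.

We say that $w$ is \emph{close} if
\[
 \|w-\Phi\|_{L^2(D)}+\|w-\Phi\|_{C^1(Y)}+[\tau^{-1}w-F]_1<\eta_0 .
\]
We choose $\eta_0$ independently of $\eps$, and so small that three
conditions hold.
First, every close function satisfies
\begin{equation}\label{eq:monotone}
\begin{aligned}
 &\pm\partial_tw\geq\tau|\zeta|^2/4\ \text{ on }U_0^\pm,
 &&\pm w>0\ \text{ on }U_0^\pm\cap\{t=|\zeta|\},\\
 &\sigma_i\partial_{r_i}w<0\ \text{ on }U_i,
 &&\sigma_iw>0\ \text{ on }U_i\cap\{r_i=3\}.
\end{aligned}
\end{equation}
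Second, if $w$ is close and vanishes on $Y\cap\partial D\setminus\bigcup_i U_i$,
then
\begin{equation}\label{eq:chambers}
 \sigma_iw\geq c\dist(\cdot,\partial B_i')\quad\text{on }
 Y\cap B_i'\setminus U_i.
\end{equation}
Third, let $w=w[g,S']$ be close and let
$w'=w[g+\sum_{j\geq3}\beta_jg_j,S']$ with $|\beta|\le\eta_0$.
Here $|\beta|=\max_j|\beta_j|$.
Then, for small $\eps$,
\begin{equation}\label{eq:mass}
 |N_i(w')-N_i(w)-2M_0\beta_i|\leq M_0|\beta| .
\end{equation}
Indeed, $\chi\cP g_j\to0$ in $H^1$ as $\eps\to0$.
Lemma~\ref{lem:obstacle}(i) therefore gives
\[
 w'-w=\sum_j\beta_j\Phi1_{B_j'}+o(1)|\beta|\quad\text{in }L^2 .
\]
The differential of $N_i$ at $\Phi$ takes the sum to $2M_0\beta_i$.

\begin{definition}\label{def:configuration}
Let $g=g^0+\sum_{j\geq3}\beta_jg_j+\gamma$, where $|\beta|<1/2$ and
$\gamma$ is admissible and supported in $\{|\zeta|<r_0\}$.
The function $w=w[g,S]$ is a \emph{configuration of order $m$} if the
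following hold.
\begin{enumerate}
 \item The function $w$ is close, and $N_i(w)=0$ for all $i$.
 \item The \emph{contact set} $K=\Pi_0\cap\{w=0\}$ is a compact subset of
 the relative interior of $S$.
 Outside each neighborhood of $K\cup\{0\}$, we have
 $w\geq c\dist(\cdot,\partial D)$ on $\Pi_0$ for some $c>0$.
 \item We have $w(0,0,t)=c_0t^{2m+1}+O(t^{2m+3})$ with $c_0>0$, and
 $\partial_y^2\partial_tw(0)>0$.
\end{enumerate}
\end{definition}

A configuration is continuous on $\overline D$ and smooth off $K$.
Near the origin, it extends to a smooth solution which is odd in $t$.

\begin{proposition}\label{prop:initial}
For all sufficiently small $\eps$ in the sequence, there is a
configuration $w_\eps$ of order two with empty contact set.
Moreover, $\|w_\eps-\Phi\|_{L^2}\to0$.
\end{proposition}

\begin{proof}
Take the data from Lemma~\ref{lem:axis} with support in
$\{|\zeta|<r_0\}$.
By Lemma~\ref{lem:junction}, there is $r'>0$ such that
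\begin{equation}\label{eq:strip}
 \partial_y^2F\geq ct(h-t)\quad\text{on }S\cap\{|y|\leq r'\}.
\end{equation}
Remove from $J$ small balls about the two ports on $\Pi$.
On the two resulting half-spheres, and on the remaining part of
$\Pi\cap J\cap\{|y|\geq r'\}$, we have
\begin{equation}\label{eq:outside-strip}
 F\geq c\dist(\cdot,\partial J).
\end{equation}
Fix $\theta>0$ so small that $F+\theta f_0$ satisfies both inequalities
and $[\theta f_0]_1<\eta_0/2$.

For $|\beta|\leq\beta_0$, set
\[
 g=g^0+\sum_{j\geq3}\beta_jg_j
 +\tau\theta(\gamma^*+a_0\gamma_0^*+a_1\gamma_1^*),\qquad w=\cP g.
\]
Determine $a=a(\beta)$ by $\partial_tw(0)=\partial_t^3w(0)=0$.
By Lemmas~\ref{lem:junction} and~\ref{lem:axis}, this is possible for
small $\eps$, and $|a|\leq C\beta_0+o(1)$.
Hence
\[
 \tau^{-1}w=F+\theta f_0+O(\beta_0)+o(1)
\]
in $C^7$ on compact subsets of $\overline J$ minus the ports.

Choose first $\beta_0$ and then $\eps$ small.
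Then $w/\tau$ satisfies \eqref{eq:strip} and \eqref{eq:outside-strip}.
The two vanishing conditions give $w(0,0,t)\geq c\tau t^5(h-t)$.
By symmetry, $w=O(|X|^3)$ at the origin, so $w$ is close.
Since $w$ is even in $y$, \eqref{eq:strip} gives
\[
 w(0,y,t)\geq c\tau t(h-t)(y^2+t^4),\qquad|y|\leq r'.
\]
Consider the region around either tube to $B_3$, bounded by a half-sphere
in $J$ and the inner boundary of a cap.
The maximum principle and the Hopf lemma give
$w\geq c\dist(\cdot,\partial D)$ there.
On the rest of $\Pi_0$, we use \eqref{eq:chambers}.
Thus $w=w[g,S]$ with $\mu=0$, and conditions (ii) and (iii) hold.

Finally, $N_i(w)\to M_0\bigl((1+\beta_i)^2-1\bigr)$ uniformly in $\beta$.
By the Poincar\'e--Miranda theorem, the functions $N_i$ have a common zero
$\beta=\beta(\eps)$.
This zero tends to the origin, so $w\to\Phi$ in $L^2$.
\end{proof}

\section{Successive insertion of contact sets}\label{sec:insertion}

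In this section, $\eps$ is fixed.
We show that an arbitrarily small change of a configuration creates a new
piece of the contact set and raises the order.
We then repeat this operation and pass to the limit.

\subsection{One insertion}

\begin{proposition}\label{prop:insertion}
Let $w=w[g,S]$ be a configuration of order $m\geq2$ with contact set $K$.
For every small $\rho>0$, there is a configuration $w'=w[g',S]$ of order
$m+1$ with the following properties.
The constants do not depend on $\rho$.
\begin{enumerate}
 \item The difference $g'-g$ is the sum of an admissible function
 supported in $\{\rho/2<|\zeta|<2\rho\}$ and a combination of
 $g_3,\dots,g_k$.
 For every $j$,
 \[
  \|g'-g\|_{C^j}\leq C_j\rho^{2m+1-j},\qquad
  [w'-w]_j\leq C_j\rho^{2m-2}.
 \]
 \item As $\rho\to0$, we have $w'\to w$ uniformly, in $H^1(D)$, and
 smoothly on compact subsets of $\overline D\setminus(K\cup\{0\})$.
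 \item The contact set of $w'$ is $K'\sqcup K''$.
 The set $K'$ lies in any given neighborhood of $K$ if $\rho$ is small.
 The set $K''$ lies in $\{|X|\leq C\rho\}$ and has positive measure for
 $\mu'=Lw'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We choose the profile on the axis.

Let $c_0$ be as in Definition~\ref{def:configuration}.
Apply Lemma~\ref{lem:data} with $\eta=1$ and
\[
 R(s)=-c_0s^m(1+s)^{-m-3/2}-Bs^{m+2}(1+s)^{-m-7/2},
\]
where $B$ is large.
Define $\varphi(t)=c_0t^{2m+1}+P\gamma(0,0,t)$.
Then
\[
 \varphi(t)=c_0(m+\tfrac32)t^{2m+3}+O(t^{2m+5}),\qquad\varphi(1)<0.
\]
Fix $0<\delta<1/4$ such that $\varphi>0$ on $(0,2\delta]$.

Put $S_\rho=S\setminus\{|X|<\delta\rho\}$.
For small $\rho$, uniqueness gives $w=w[g,S_\rho]$.
For $|a|\leq a_*$ and $|b|\leq b_*$, define
\[
 g'=g+\rho^{2m+1}\gamma^a(\cdot/\rho)+\rho^{2m+3/2}\sum_{j\geq3}b_jg_j,
 \qquad w'=w[g',S_\rho],\qquad z=w'-w.
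\]
Here $a_*$ is so small that $\gamma^a$ is admissible, and $b_*$ will be
fixed below.
We have removed the obstacle near the origin so that the derivatives of
$w'$ at the origin depend continuously on $(a,b)$.

\textbf{Step 2.} We estimate $z$ and locate the contact set.

The function $\rho^{2m+1}\gamma^a(\cdot/\rho)$ has an extension which
vanishes near $\Pi$ and has $H^1$ norm $O(\rho^{2m+3/2})$.
Lemma~\ref{lem:obstacle}(i) gives
\begin{equation}\label{eq:H1}
 \|z\|_{H^1}\leq C(1+|b|)\rho^{2m+3/2}.
\end{equation}
In particular, $|N_i(w')|\leq C\rho^{2m+3/2}$ when $b=0$.
By \eqref{eq:mass}, we can fix $b_*$, independently of $\rho$, such that
\begin{equation}\label{eq:faces}
 \pm N_i(w')>0\quad\text{when }b_i=\pm b_*.
\end{equation}

Lemma~\ref{lem:obstacle}(ii) now gives $|z|\leq C\rho^{2m+1}$.
For $X\in\Pi\cap\partial D$, the boundary values of $z$ vanish within
distance $c(\rho+|X|)$ of $X$.
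Since $L|z|\leq0$, comparison with a barrier yields
\begin{equation}\label{eq:barrier}
 |z(X)|\leq C\rho^{2m+1}\,\frac{\dist(X,\partial D)}{\rho+|X|},
 \qquad X\in\Pi\cap D.
\end{equation}
Near the origin, Definition~\ref{def:configuration}(iii) gives
\begin{equation}\label{eq:lower}
 \partial_y^2w(0,y,t)\geq ct,\qquad w(0,y,t)\geq ct(y^2+t^{2m}).
\end{equation}
Combine these estimates with Definition~\ref{def:configuration}(ii).
For a large constant $\Lambda$, we obtain $w'\geq w/2$ on $\Pi_0$ outside
a given neighborhood of $K$ and outside the rectangle
\[
 I_\rho=\{x=0,\ |y|\leq\Lambda\rho^m,\ 0\leq t\leq\Lambda\rho\}.
\]
Hence $\mu'$ is supported in the union of that neighborhood and
$I_\rho\cap S_\rho$.

\textbf{Step 3.} We identify the rescaled limit and choose $a,b$.

Set $Z_\rho(X)=\rho^{-2m-1}z(\rho X)$.
By \eqref{eq:H1} and the Sobolev inequality, $Z_\rho$ is bounded in $L^6$
and $\nabla Z_\rho$ is bounded in $L^2$.
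Consider any sequence $\rho\to0$ along which $(a,b)$ converges.
A weak limit $Z$ has boundary values $\gamma^a$ on $\{t=0\}$.

Since $m\geq2$, the rectangles $\rho^{-1}I_\rho$ converge to a segment.
Thus $Z$ is harmonic off this segment.
A segment has zero capacity in $\R^3$, so it is removable for harmonic
functions in $H^1_{\mathrm{loc}}$.
Consequently $Z=P\gamma^a$.
In $\{|X|<\delta\}$ there is no obstacle, and the convergence is smooth up
to $\{t=0\}$ on compact subsets.
It follows that
\begin{equation}\label{eq:jets}
 \rho^{2j-2m}\,\partial_t^{2j+1}w'(0)\longrightarrow a_j,
 \qquad0\leq j\leq m,
\end{equation}
uniformly in $(a,b)$.

By \eqref{eq:faces}, \eqref{eq:jets} and the Poincar\'e--Miranda theorem,
there is a choice of $(a,b)$ for which all $N_i(w')$ and all derivatives
in \eqref{eq:jets} vanish.
We make this choice for each small $\rho$.
Then $a\to0$, and $Z_\rho\to P\gamma$.

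\textbf{Step 4.} We restore the obstacle near the origin.

On $[0,\delta/2]$, the function $\rho^{-2m-1}w'(0,0,\rho t)$ converges
smoothly to $\varphi$.
It is odd and vanishes to order at least $2m+3$.
It is therefore positive on $(0,\delta/2]$ and vanishes to order exactly
$2m+3$.

On $I_\rho\cap\{t\leq\delta\rho/2\}$, we have
$|\partial_y^2z|\leq C\rho^{2m-2}t$.
By \eqref{eq:lower} and evenness in $y$,
\[
 w'(0,y,t)\geq w'(0,0,t)+cty^2
\]
on this set.

On the rescaled region near the segment, $Z_\rho$ is a supersolution of
$-\Delta-\rho^2$.
Compare it on small balls with the solution having the same boundary
values.
These solutions converge locally uniformly to $P\gamma$.
Thus $Z_\rho\geq P\gamma-o(1)$ near $\{0\}\times[\delta/2,2\delta]$.
Since $\varphi$ is positive on this interval, $w'>0$ on
$I_\rho\cap\{\delta\rho/2\leq t\leq2\delta\rho\}$.

The support of $\mu'$ is therefore a compact subset of the relative
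interior of $S_\rho$, and $w'\geq0$ on all of $S$.
By uniqueness, $w'=w[g',S]$.
The preceding estimates prove conditions (ii) and (iii) of
Definition~\ref{def:configuration} with $m+1$ in place of $m$.

Suppose that $\mu'(I_\rho)=0$ along a sequence $\rho\to0$.
Then $Z_\rho$ converges smoothly near $(0,0,1)$, and
\[
 0\leq\rho^{-2m-1}w'(0,0,\rho)\longrightarrow\varphi(1)<0.
\]
This contradiction proves assertion (iii) of the proposition.

\textbf{Step 5.} We prove the remaining estimates.

On $\{|X|\leq\delta/2\}$, the functions $Z_\rho$ are bounded in every
$C^j$ norm.
They are even in $x$ and $y$, odd in $t$, and satisfy
$\partial_tZ_\rho(0)=0$.
Hence $|X|^{i-3}|\nabla^iZ_\rho|\leq C_i$ there.

Now let $X\in U_0^\pm$ with $|X|\geq\delta\rho/2$.
A ball of radius $c|X|$ about $X$ misses $\Pi$.
The Schauder estimates on this ball give
$|\nabla^iz(X)|\leq C_i\rho^{2m+1}|X|^{-i}$.
The two bounds together give $[z]_j\leq C_j\rho^{2m-2}$.
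The other assertions in (i) and (ii) follow from the definition of $g'$,
Step~2 and elliptic regularity.
In particular, $w'$ is close for small $\rho$.
\end{proof}

\subsection{Passage to the limit}

We separate the successive pieces by half-spheres
$H_r=\{|X|=r,\ t\geq0\}$.
Suppose that $w$ is smooth near $H_r$ and vanishes there on $\{t=0\}$.
We call $H_r$ \emph{regular} for $w$ if $w/t$ is positive on $H_r\cap\Pi$,
and if $w/t$ and its gradient have no common zero on $H_r$.
This condition is stable under perturbations which are $C^2$-small near
$H_r$ and vanish on $\{t=0\}$.

If $w$ is a configuration of order $m\geq2$, then $H_r$ is regular for all
small $r$.
Indeed, the equation and the symmetries give
$w/t=c(y^2-x^2)+O(|X|^4)$ with $c>0$.
Since $w/t$ is even in $x$ and $y$, its derivatives in these variables
vanish simultaneously near the origin only on the $t$-axis.
There $w/t>0$ for $t>0$.
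Positivity on $\Pi$ follows from \eqref{eq:lower}.

\begin{proposition}\label{prop:limit}
Given $\eta>0$, there is a symmetric function
$w\in H^1(D)\cap C(\overline D)$ with $\|w-w_\eps\|_{L^2}<\eta$ and the
following properties.
\begin{enumerate}
 \item The function $w$ is close, $N_i(w)=0$ for all $i$, and
 $[w]_j<\infty$ for all $j$.
 \item Its boundary values are $g^0+\sum_{j\ge3}\beta_jg_j+\gamma$ with
 $|\beta|\leq1/2$.
 Here $\gamma$ is a sum of admissible functions with disjoint supports in
 $\{|\zeta|<r_0\}$, locally finite away from the origin.
 It is smooth and vanishes to infinite order at the origin.
 \item We have $w\geq0$ on $\Pi_0$, and $\mu=Lw$ is a nonnegative measure
 supported in $S\cap\{w=0\}$.
 \item There are radii $s_n\searrow0$ such that each $H_{s_n}$ is regular
 for $w$ and $\mu(\{s_{n+1}<|X|<s_n\})>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $w_2=w_\eps$.
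Given a configuration $w_n$ of order $n$, choose $s_n<2^{-n}$ such that
$H_{s_n}$ is regular for $w_n$.
We also require $\{|X|\leq2s_n\}$ to miss the contact set, the support of
the boundary values, and the earlier half-spheres.
Apply Proposition~\ref{prop:insertion} with $\rho=\rho_n\ll s_n$ to obtain
$w_{n+1}$.
Fix a test function $\psi_n\geq0$, supported in $\{0<|X|<s_n\}\cap D$,
with $\langle Lw_{n+1},\psi_n\rangle>0$.
We take $s_{n+1}$ smaller than the distance from $\supp\psi_n$ to the
origin.

Choose $\rho_n$ so small that the change is at most $2^{-n}\eta$ in the
norms of $H^1(D)$ and $C(\overline D)$, in $[\,\cdot\,]_n$, and in the
$C^n$ norm of the boundary values.
At each stage there are only finitely many open conditions to preserve.
They are closeness, regularity of the half-spheres already chosen, absence
of contact in fixed neighborhoods of these half-spheres, and positivity of
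the pairings with the functions $\psi_j$.
By Proposition~\ref{prop:insertion} and \eqref{eq:barrier}, we may require
that the $n$-th step use at most the fraction $2^{-n}$ of the margin in
each condition.

The functions $w_n$ then converge uniformly and in $H^1$.
Their boundary values converge in every $C^j$ norm, and each vanishes near
the origin.
The measures $Lw_n$ converge in $H^{-1}$.
Each is supported in $S\cap\{w_n=0\}$.
The limit has all the stated properties.
\end{proof}

\section{Verification of the example}\label{sec:verification}

Let $w$ be given by Proposition~\ref{prop:limit}.
We remove the parts of $D$ on which the boundary data have reversed the
sign of $w$.
Define
\[
 \Omega=D\setminus\bigl((U^+\cap\{w\leq0\})\cup(U^-\cap\{w\geq0\})\bigr).
\]
We first check that $\Omega$ is smooth and that the phases of $w$ are
extremal.
We then prove Theorem~\ref{thm:main}.

\subsection{Smoothness of the boundary}

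\begin{lemma}\label{lem:smooth}
The set $\Omega$ is a connected domain with $C^\infty$ boundary, and $w=0$
on $\partial\Omega$.
The set $\Omega\cap\{x>0\}$ is also connected.
\end{lemma}

\begin{proof}
On $U_i\cap\partial D$, we have $\sigma_iw\leq0$.
By \eqref{eq:monotone}, $w$ has exactly one zero on each radial segment of
$U_i$, and this zero is simple.
The zeros form a smooth radial graph.
It agrees with $\partial D$ outside the support of $b_i$.

Similarly, $w$ has exactly one zero $t=f(\zeta)\in[0,|\zeta|)$ on each
vertical segment of $U_0^\pm$.
We have $f=0$ wherever $\gamma=0$.
Thus $f$ extends by zero to a smooth function on $\R^2\setminus\{0\}$.

It remains to consider the origin.
By \eqref{eq:monotone}, the bounds $[w]_j<\infty$ and the implicit
function theorem at scale $|\zeta|$,
\[
 |\nabla^jf(\zeta)|\leq C_j|\zeta|^{1-j}.
\]
On $A^\pm$, we also have
\[
 f(\zeta)=-\frac{\gamma(\zeta)}{q(\zeta)},\qquad
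 q(\zeta)=\int_0^1\partial_tw(\zeta,sf(\zeta))\,ds .
\]
Here $|q|\geq\tau|\zeta|^2/4$ and $|\nabla^jq|\leq C_j|\zeta|^{2-j}$.
Since $\gamma$ vanishes to infinite order, every derivative of $f$ is
$O(|\zeta|^N)$ for every $N$.
Hence $f$ is smooth at the origin.

Thus $\Omega$ is obtained from $D$ by moving the boundary along radial and
vertical segments which miss $\Pi$.
The connectedness assertions follow from those for $D$.
\end{proof}

\subsection{Extremality}

Let $u_i=u_i(w)$ be as in \eqref{eq:phases}.
By \eqref{eq:chambers}, $\sigma_iw>0$ on $\Delta_i$, and $\sigma_kw>0$ on
$\Omega\cap W_{k+1}$.
Also $w\geq0$ on $\Pi_0$.
Hence the functions $u_i$ are continuous, belong to $H^1_0(\Omega)$, and
are segregated.
On $\Omega$, they satisfy
\[
 w=\sum_i\sigma_iu_i.
\]
Symmetry and the equations $N_i(w)=0$ show that they have the same $L^2$
norm.

\begin{lemma}\label{lem:extremal}
The tuple $u$ is extremal.
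\end{lemma}

\begin{proof}
Since $\mu$ is supported in $\{w=0\}$, we have $Lu_i=0$ in $\{u_i>0\}$.
By Kato's inequality, $\nu_i=-Lu_i$ is a nonnegative measure on $\Omega$.
We must show that $\nu_i\leq\sum_{j\neq i}\nu_j$.
The equation $Lw=\mu$ reads
\[
 \sum_{\sigma_j=-1}\nu_j=\mu+\sum_{\sigma_j=1}\nu_j .
\]
This proves the inequality if $\sigma_i=1$.
For $\sigma_i=-1$, it proves the inequality outside $S$.
On $S$, we have $\nu_i=0$ for $i\geq4$.
The reflection in $\Pi$ fixes $S$ pointwise and exchanges $u_1$ and $u_2$.
Thus $\nu_1=\nu_2$ on $S$, which gives the remaining two cases.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Carry out the construction for each small $\eps$ in the sequence, with
$\eta\to0$ in Proposition~\ref{prop:limit}.
Then $w\to\Phi$ in $L^2$.
Since $Lw=0$ in each $B_i$, the convergence is locally uniform there.
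Hence $u_i\to\phi_i$ in $L^2$ and locally uniformly in $B_i$.

The volume of the tubes tends to zero.
On $B_i'\setminus\overline{B_i}$, we have $\sigma_i\Phi<0$, whereas
$\sigma_iw>0$ on the part of this set lying in $\Omega$.
Thus $|\Omega\setminus O|\to0$.
By Lemmas~\ref{lem:smooth} and~\ref{lem:extremal},
Proposition~\ref{prop:criterion} applies.
We fix $\eps$ so small that the normalization of $u$ is the unique optimal
$k$-partition of the smooth domain $\Omega$.

Since $Q(u_i)=0$, we have $\lambda_1(\Omega_i)\leq1$.
Optimality forces equality.
Replacing $u_i$ by its normalized restriction to a component of $\Omega_i$
does not change the energy.
Uniqueness therefore shows that $\Omega_i$ is connected.

We next claim that every zero $X\in\Omega$ of $w$ is a limit of points
where $w<0$.
Otherwise $w$ is nonnegative and superharmonic near $X$, so it vanishes
near $X$.
This is impossible, since $w$ is symmetric, and is analytic and not
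identically zero on the connected set $\Omega\cap\{x>0\}$.

Let
\[
 K_n=\Pi\cap\{w=0\}\cap\Omega\cap\{s_{n+1}<|X|<s_n\}.
\]
By Proposition~\ref{prop:limit}, $K_n$ is nonempty, and $w>0$ on
$\Omega\cap\Pi\cap H_{s_n}$.
The claim and the symmetry give
$K_n\subset\partial\Omega_1\cap\partial\Omega_2$.
Conversely, $\Omega\cap\partial\Omega_1\cap\partial\Omega_2$ lies in
$\Pi\cap\{w=0\}$, so it misses every $H_{s_n}$.
This proves (ii).

The half-annulus $\Pi\cap\Omega\cap\{s_{n+1}<|X|<s_n\}$ is connected and
contains points where $w>0$.
Hence $K_n$ has a relative boundary point in it.
This point lies in
$\partial\Omega_1\cap\partial\Omega_2\cap\partial\Omega_3$, and therefore
in $\Sing(u)$.
On the other hand, every zero of $w$ on $\Omega\cap H_{s_n}$ lies off
$\Pi$ and is not a critical point.
Such a zero is a regular point of the interface.
Thus $\Sing(u)$ misses every $H_{s_n}$, and (i) follows.

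Finally, regard $Z=S^3\setminus\Omega_3$ as a compact subset of
$S^3=\R^3\cup\{\infty\}$.
Write $Z=Z^+\cup Z^-$, where $Z^\pm=Z\cap(\{\pm x\geq0\}\cup\{\infty\})$.
By the claim, $Z$ is the union of $S^3\setminus\Omega$ and the sets
$\overline{\Omega_i}$ with $i\neq3$.
It therefore has finitely many components.
The same holds for $Z^\pm$, which are the images of $Z$ under
$x\mapsto\pm|x|$.
The intersection $Z^+\cap Z^-$ has infinitely many components.
Indeed, the contact sets in Section~\ref{sec:insertion} can be kept in
fixed compact subsets of the open half-annuli, by
Proposition~\ref{prop:insertion}(iii) and \eqref{eq:barrier}.
We include this requirement among the finitely many open conditions at
each stage of Proposition~\ref{prop:limit}.
Then every $K_n$ is compact, and is open and closed in $Z^+\cap Z^-$.

The Mayer--Vietoris sequence in \v Cech cohomology shows that
$\check H^1(Z;\R)$ is infinite-dimensional.
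By Alexander duality, $H_1(\Omega_3;\R)\cong\check H^1(Z;\R)$.
This proves (iii).
\end{proof}

\end{document}
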